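\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\def\N{\mathbb N}
\def\tr{{\rm tr}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\title{\textbf{\textsc{corepresentations of universal cosovereign hopf algebras by linear algebra}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Bichon's theorem on the universal
cosovereign Hopf algebras $H(F)$: the monoidal equivalence with $H(q)$, the
cosemisimplicity criterion, and the description of the simple comodules and
their fusion rules. The proof rests on an extension property for families of
linear maps between tensor spaces. It uses no diamond lemma, no free product
and no representation theory of quantum $SL(2)$.
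\end{abstract}

\section{Introduction}

Among quantum groups, the role of the general linear groups is played by the
universal cosovereign Hopf algebras. Their comodules were described by Bichon
\cite{Bi3}, and the purpose of this paper is to obtain his description by
elementary means.

Fix a field $k$ and a matrix $F \in GL(n,k)$. The Hopf algebra $H(F)$ of
\cite{Bi1} is generated by the entries of two $n\times n$ matrices $u$ and $v$,
subject to
$$u\,{}^t\!v = {}^t\!v\,u = I_n \quad ; \quad
vF\,{}^t\!u\,F^{-1} = F\,{}^t\!u\,F^{-1}v = I_n .$$
Both matrices are multiplicative, and the antipode sends each to its inverse.
For $k=\mathbb C$ and $F$ positive one recovers the compact quantum groups of
Van Daele and Wang \cite{VDW}, whose representations were found by Banica
\cite{Ba}.

\medskip

We keep the vocabulary of \cite{Bi3}.

\noindent
$\bullet$ The matrix $F$ is \textsl{normalized} when $\tr(F)=\tr(F^{-1})$. It is
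\textsl{generic} when, in addition, no solution of $q^2-\tr(F)q+1=0$ is a root
of unity of order at least $3$.

\noindent
$\bullet$ For $q\in k^*$, $H(q)$ stands for $H(F_q)$, where
$F_q={\rm diag}(q^{-1},q)$.

\noindent
$\bullet$ $U$ and $V=U^*$ are the right comodules defined by $u$ and $v$.

\noindent
$\bullet$ $\N*\N$ is the monoid of words in two letters $\alpha,\beta$, with
empty word $e$. The length of a word $x$ is $|x|$, and $\bar x$ is obtained by
reading $x$ backwards and exchanging $\alpha$ and $\beta$.

\medskip

Here is the result to be proved (\cite{Bi3}, Theorem 1.1).

\begin{theo}\label{main}
Let $k$ be algebraically closed, let $n\geq 2$, and let $F\in GL(n,k)$ be
normalized.

\noindent
a) If $q^2-\tr(F)q+1=0$, then $H(F)$ and $H(q)$ have monoidally equivalent
categories of comodules.

Suppose moreover that $k$ has characteristic zero.

\noindent
b) $H(F)$ is cosemisimple exactly when $F$ is generic.

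\noindent
c) For generic $F$, there is a complete family $(U_x)_{x\in\N*\N}$ of pairwise
non-isomorphic simple $H(F)$-comodules such that $U_e=k$, $U_\alpha=U$,
$U_\beta=V$, $U_x^*\cong U_{\bar x}$ and
$$U_x\otimes U_y\cong\bigoplus_{x=ag,\ y=\bar g b}U_{ab}\ .$$
\end{theo}

The proof in \cite{Bi3} applies the diamond lemma twice: to show that a certain
algebra $H(E,F)$ is non-zero, and to embed $H(q)$ in
$k[z,z^{-1}]*\mathcal O(SL_q(2))$. It then uses the comodule theory of free
products, that of $\mathcal O(SL_q(2))$ (both for generic $q$ and at roots of
unity), and a character computation in Banica's fusion ring. Chirvasitu
\cite{Ch} later labelled the simple comodules for every $F$ and recovered the
fusion rules under the assumption of cosemisimplicity, again starting from the
diamond lemma. Bichon and Riche \cite{BR} gave a Borel--Weil construction of the
simple $H(q)$-comodules. Bichon, Neshveyev and Yamashita \cite{BNY} showed that
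$H({}^t\!E E^{-1})$ is a graded twist of a free product of two Hopf algebras of
bilinear forms, which transfers the problem to those algebras.

We never construct a basis of $H(F)$, or compare it with a better known Hopf
algebra. A linear form on $H(E,F)$ is just a family of linear maps between tensor
spaces that commutes with contractions and insertions, and we show that such a
family can be built one length at a time without obstruction. The reason is Lemma
\ref{key}, a short induction which is the only place where $n\geq2$ is used.
Starting the construction at the empty word gives $H(E,F)\neq0$, hence a).
Starting it at a word $x$ gives the operators needed for b) and c). These two
parts are proved directly for $F$, independently of a).

Several ingredients have earlier sources. The calculus of contractions and
insertions is that of the non-crossing pairings of \cite{Ba}. The closest
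precedent for our method is the work of Raedschelders and Van den Bergh on
Manin's Hopf algebras (\cite{RV}, Section 1.3). They extend endomorphisms of a
fibre functor step by step, using Koszul algebras and distributive lattices, and
their standard and costandard comodules are the analogues of our $U_x$ and
$T_x/C_x$; see also \cite{FGH} for the free rigid category. Proposition
\ref{ext} is a version of their extension result for two functors, with a direct
proof. Lemma \ref{key} is, after transposition, akin to the absence of zero
divisors in the algebras with one quadratic relation studied in \cite{Zh}. The
coefficients in Lemma \ref{split} are those of the recursion for Jones--Wenzl
projectors \cite{We,FK}. Finally, the passage from $H(E,F)\neq0$ to a monoidal
equivalence is the standard argument of Ulbrich and Schauenburg \cite{Ul,Sc}, in
the form given by Bichon \cite{Bi2,Bi4}. We include it for completeness.

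\medskip

Section 2 contains the linear algebra. Part a) of the theorem is proved in
Section 3. Section 4 gives part b) and the list of simple comodules, and Section
5 gives the fusion rules. Unless otherwise stated, the field $k$ is arbitrary.

\section{An extension property}

No Hopf algebra appears in this section. The symbol $s$ always denotes one of the
letters $\alpha,\beta$.

\begin{defi}
A dual pair $T$ of parameter $d\in k$ consists of two finite-dimensional vector
spaces $T_\alpha,T_\beta$ of dimension at least $2$, and of linear maps
$c_s:k\to T_s\otimes T_{\bar s}$ and $p_s:T_s\otimes T_{\bar s}\to k$ such that
\begin{equation}\label{axioms}
(p_s\otimes1)(1\otimes c_{\bar s})=1_{T_s}=(1\otimes p_{\bar s})(c_s\otimes1)
\quad;\quad p_sc_s=d .
\end{equation}
\end{defi}

For a word $x=x_1\cdots x_\ell$ put $T_x=T_{x_1}\otimes\cdots\otimes T_{x_\ell}$,
with $T_e=k$, and let $I(x)=\{i<\ell \mid x_i\neq x_{i+1}\}$. For $i\in I(x)$,
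let $x^i$ be the word obtained by deleting $x_ix_{i+1}$. Applying $p_{x_i}$ or
$c_{x_i}$ at the places $i,i+1$ defines the \textsl{contraction}
$p_i:T_x\to T_{x^i}$ and the \textsl{insertion} $c_i:T_{x^i}\to T_x$.
Operations at disjoint places commute. Together with (\ref{axioms}), this gives,
for $i,j\in I(x)$:
\begin{equation}\label{rel}
p_ip_j=p_{j-2}p_i \ \text{ if } i\leq j-2 \quad ; \quad
p_ic_j=\begin{cases}
d & \text{if } i=j,\\
1 & \text{if } |i-j|=1,\\
c_{j-2}\,p_i & \text{if } i\leq j-2,\\
c_j\,p_{i-2} & \text{if } i\geq j+2.
\end{cases}
\end{equation}
(Note that $x^i=x^j$ when $|i-j|=1$.) We consider the subspaces
$$U_x=\bigcap_{i\in I(x)}{\rm Ker}(p_i)\quad ;\quad
C_x=\sum_{i\in I(x)}{\rm Im}(c_i)$$
of $T_x$, with $U_x=T_x$ and $C_x=0$ if $I(x)$ is empty. The common kernel in
$T_{xy}$ of the $p_i$ with $i\neq|x|$ is $U_x\otimes U_y$. Thus
$U_{xy}\subset U_x\otimes U_y$, with equality if $|x|\notin I(xy)$.

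Transposing all the maps gives a dual pair $T^\vee$ of the same parameter, with
$T^\vee_x=T_x^*$, in which contractions and insertions have exchanged their
roles. In particular
\begin{equation}\label{perp}
U_x(T^\vee)=C_x^\perp\quad;\quad C_x(T^\vee)=U_x^\perp .
\end{equation}

Let $T$ and $T'$ be dual pairs. A family of linear maps $\theta_x:T_x\to T'_x$,
indexed either by all words or by the words of length $\leq\ell$, is called
\textsl{natural} if
$$p_i\theta_x=\theta_{x^i}p_i\quad\text{and}\quad\theta_xc_i=c_i\theta_{x^i}$$
for every index $x$ and every $i\in I(x)$.

\begin{prop}\label{ext}
Suppose that $T$ and $T'$ have the same parameter, and let $\ell\geq0$. Every
natural family indexed by the words of length $\leq\ell$ extends to a natural
family indexed by all words.
\end{prop}

Two lemmas prepare the proof.

\begin{lemm}\label{key}
For every word $x$, every letter $s$ and every non-zero $\varphi\in T_s^*$, the
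map $1\otimes\varphi:U_{xs}\to U_x$ is surjective. Consequently $U_x\neq0$, and
the last contraction maps $U_{xs}\otimes T_{\bar s}$ onto $U_x$.
\end{lemm}

\noindent
\textbf{Proof}. We use induction on $|x|$. If $x$ does not end with $\bar s$,
then $U_{xs}=U_x\otimes T_s$ and the claim is clear. So let $x=y\bar s$. Then
$U_{xs}$ is the kernel of the last contraction $p:U_x\otimes T_s\to U_y$. Since
$\dim T_s\geq2$, there are $w,w'\in T_s$ with $\varphi(w)=1$, $\varphi(w')=0$ and
$w'\neq0$. The form $p_{\bar s}(-\otimes w')$ on $T_{\bar s}$ is non-zero by
(\ref{axioms}), so by induction $p(-\otimes w'):U_x\to U_y$ is surjective. Given
$\xi\in U_x$, we can therefore find $\xi'\in U_x$ with
$p(\xi'\otimes w')=p(\xi\otimes w)$. The vector $\xi\otimes w-\xi'\otimes w'$
lies in $U_{xs}$, and $1\otimes\varphi$ sends it to $\xi$.

Since $U_e=k$, it follows that no $U_x$ is zero. For the last assertion, take
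$\varphi=p_s(-\otimes w)$ with $0\neq w\in T_{\bar s}$. $\square$

\begin{lemm}\label{system}
Let $x$ be a word, and let $\eta_i\in T_{x^i}$, $i\in I(x)$, satisfy
$p_i\eta_j=p_{j-2}\eta_i$ whenever $i\leq j-2$. Then there is $\xi\in T_x$ such
that $p_i\xi=\eta_i$ for all $i\in I(x)$.
\end{lemm}

\noindent
\textbf{Proof}. We solve the equations from left to right, starting with $\xi=0$.
Let $j\in I(x)$, and suppose that $\xi$ solves those of index $i<j$. Write
$x=ys\bar sz$ with $|y|=j-1$. For $i\in I(y)$ we have $i\leq j-2$, so
$$p_i(\eta_j-p_j\xi)=p_{j-2}(\eta_i-p_i\xi)=0 .$$
Thus $\eta_j-p_j\xi\in U_y\otimes T_z$. By Lemma \ref{key} this vector equals
$p_j\xi'$ for some $\xi'\in U_{ys}\otimes T_{\bar s}\otimes T_z$. As $p_i\xi'=0$
for $i<j$, the vector $\xi+\xi'$ solves the equations of index $i\leq j$.
$\square$

\bigskip

\noindent
\textbf{Proof of Proposition \ref{ext}}. It is enough to define $\theta_x$ for
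each word $x$ of length $\ell+1$. For $\xi\in T_x$, the vectors
$\theta_{x^i}p_i\xi$ satisfy the hypothesis of Lemma \ref{system} in $T'$, by
naturality and (\ref{rel}). Letting $\xi$ run through a basis, we get a linear
map $f:T_x\to T'_x$ with $p_if=\theta_{x^i}p_i$ for all $i$. The same argument,
applied to the transposed family from $T'^\vee$ to $T^\vee$, gives a linear map
$g:T_x\to T'_x$ with $gc_j=c_j\theta_{x^j}$ for all $j$. Then
$$p_i(g-f)c_j=p_ic_j\,\theta_{x^j}-\theta_{x^i}\,p_ic_j=0 .$$
Indeed, by (\ref{rel}), $p_ic_j$ is either a scalar, the same for $T$ and $T'$,
or a contraction followed by an insertion between words shorter than $x$. So
$p_i(g-f)$ vanishes on $C_x$ for all $i$. Choose a projection $\pi$ of $T_x$ onto
$C_x$, and put $\theta_x=f+(g-f)\pi$. We have $p_i\theta_x=p_if$ and
$\theta_xc_j=gc_j$, as required. $\square$

\section{The monoidal equivalence}

We now deduce part a) of Theorem \ref{main}. A normalized matrix $F\in GL(n,k)$,
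$n\geq2$, defines a dual pair $T(F)$ of parameter $\tr(F)$. Both spaces are
$k^n$, with standard basis $(e_i)$, and
$$c_\alpha=\sum_ie_i\otimes e_i\ ,\quad
c_\beta=\sum_{i,j}F_{ij}\,e_i\otimes e_j\ ,\quad
p_\alpha(e_i\otimes e_j)=(F^{-1})_{ij}\ ,\quad
p_\beta(e_i\otimes e_j)=\delta_{ij}\ .$$
The identities (\ref{axioms}) amount to $FF^{-1}=F^{-1}F=I_n$ and
$\tr(F^{-1})=\tr(F)$.

Let $E\in GL(m,k)$, $m\geq2$, be another normalized matrix. As in \cite{Bi2}, let
$H(E,F)$ be the algebra generated by the entries of two $m\times n$ matrices
$u,v$, subject to
$$u\,{}^t\!v=I_m\ ,\quad vF\,{}^t\!u=E\ ,\quad
{}^t\!u\,E^{-1}v=F^{-1}\ ,\quad {}^t\!v\,u=I_n\ .$$
Thus $H(F,F)=H(F)$. Put $u^\alpha=u$ and $u^\beta=v$. For a word $x$, let $u^x$
be the matrix with entries $u^{x_1}_{i_1j_1}\cdots u^{x_\ell}_{i_\ell j_\ell}$,
with rows indexed by the basis of $T(E)_x$ and columns by that of $T(F)_x$; in
particular $u^e=1$. The four relations above then read
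\begin{equation}\label{pres}
u^{s\bar s}c_s=c_s\quad;\quad p_su^{s\bar s}=p_s\qquad(s=\alpha,\beta).
\end{equation}

\begin{lemm}\label{forms}
The formula $\theta_x=\theta(u^x)$, where $\theta$ is applied to each entry,
identifies the linear forms $\theta$ on $H(E,F)$ with the natural families from
$T(F)$ to $T(E)$ indexed by all words.
\end{lemm}

\noindent
\textbf{Proof}. In the free algebra on the $u_{ij}$ and $v_{ij}$, the entries of
the matrices $u^x$ are the monomials, each occurring once. So a linear form on
the free algebra is an arbitrary family $(\theta_x)$. Multiplying the relations
(\ref{pres}) by monomials on both sides, we see that the ideal they generate is
spanned by the entries of the matrices $u^xc_i-c_iu^{x^i}$ and
$p_iu^x-u^{x^i}p_i$. A form vanishes on these entries exactly when its family is
natural. $\square$

\begin{coro}\label{nonzero}
If $\tr(E)=\tr(F)$, then $H(E,F)\neq0$.
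\end{coro}

\noindent
\textbf{Proof}. By Proposition \ref{ext} with $\ell=0$, the map $\theta_e=1_k$
extends to a natural family. This is a linear form on $H(E,F)$ with
$\theta(1)=1$. $\square$

\bigskip

The remaining step is formal, and follows \cite{Ul,Sc,Bi4}.

\begin{prop}\label{equiv}
If $\tr(E)=\tr(F)$, then $H(E)$ and $H(F)$ have monoidally equivalent categories
of comodules.
\end{prop}

\noindent
\textbf{Proof}. Let $X,Y,W\in\{E,F\}$. The matrices $u$ and $v$ are invertible
over $H(X,Y)$, hence so are all the $u^x$. There are an algebra morphism and an
algebra antimorphism
\begin{align*}
&\Delta:H(X,Y)\to H(X,W)\otimes H(W,Y), &&
\Delta(u^x_{IJ})=\textstyle\sum_Ku^x_{IK}\otimes u^x_{KJ},\\
&S:H(Y,X)\to H(X,Y), && S(u^x)=(u^x)^{-1}.
\end{align*}
Indeed these formulas for letters imply them for words, and they visibly respect
(\ref{pres}). The maps $\Delta$ are coassociative and counital, and
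$h_{(1)}S(h_{(2)})=\varepsilon(h)1$, $S(h_{(1)})h_{(2)}=\varepsilon(h)1$ for
$h\in H(X,X)$ and either choice of $W$.

Put $A=H(E)$ and $Z=H(E,F)$. For a right $A$-comodule $M$, let
$\Phi(M)=M\square_AZ$ be the cotensor product, that is, the equalizer of the two
coactions $M\otimes Z\to M\otimes A\otimes Z$. It is a right $H(F)$-comodule. The
map
$$Z\otimes Z\longrightarrow A\otimes Z,\qquad
z\otimes z'\longmapsto z_{(1)}\otimes z_{(2)}z',$$
is left $A$-colinear for the coactions on the first factors, and has inverse
$h\otimes z\mapsto h_{(1)}\otimes S(h_{(2)})z$. Applying $M\square_A-$ to it, we
find that multiplication in $Z$ gives a bijection
$\mu_M:\Phi(M)\otimes Z\to M\otimes Z$.

The unit and the product of $Z$ also give natural colinear maps $k\to\Phi(k)$ and
$\Phi(M)\otimes\Phi(N)\to\Phi(M\otimes N)$, which are associative and unital.
Tensor them with $Z$, and compose with $\mu_k$ and $\mu_{M\otimes N}$
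respectively. The first becomes $1_Z$. The second becomes $1\otimes\mu_N$
followed by $\mu_M$ on the outer factors. Since $Z\neq0$ by Corollary
\ref{nonzero}, both maps are bijective, and $\Phi$ is a monoidal functor.

Exchanging $E$ and $F$ gives a monoidal functor $\Psi$ in the other direction.
The coaction followed by $\Delta:A\to H(E,F)\otimes H(F,E)$ is a monoidal natural
transformation $\iota_M:M\to\Psi\Phi(M)$. Like any such transformation, it is
invertible when $M$ has a dual, the inverse being the transpose of $\iota_{M^*}$.
Hence $\iota_M$ is invertible for finite-dimensional $M$, and then for all $M$,
because cotensor products commute with directed unions. By symmetry $\Phi\Psi$ is
also monoidally isomorphic to the identity. $\square$

\medskip

If $q^2-\tr(F)q+1=0$, then $F_q$ is normalized and has trace $q+q^{-1}=\tr(F)$.
Taking $E=F_q$ proves part a) of Theorem \ref{main}.

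\section{Cosemisimplicity of $H(F)$}

From now on $F\in GL(n,k)$ is normalized, $n\geq2$, $T=T(F)$ and $d=\tr(F)$. The
multiplicative matrix $u^x$ makes $T_x$ an $H(F)$-comodule, namely the tensor
product of copies of $T_\alpha=U$ and $T_\beta=V$ prescribed by $x$. Contractions
and insertions are colinear by (\ref{pres}), so $U_x$ and $C_x$ are subcomodules.
Define scalars $[r]$ by
$$[0]=0\ ,\quad[1]=1\ ,\quad[r+1]=d\,[r]-[r-1]\ .$$

\begin{prop}\label{coss}
$H(F)$ is cosemisimple if and only if $[r]\neq0$ for all $r\geq1$. In that case
the $U_x$, $x\in\N*\N$, form a complete family of pairwise non-isomorphic simple
comodules.
\end{prop}

A linear form $\theta$ on $H(F)$ acts on every comodule by
$\xi\mapsto\xi_{(0)}\theta(\xi_{(1)})$. This action preserves subcomodules and
commutes with colinear maps, and on $T_x$ it is given by $\theta_x$. The first of
our two lemmas provides enough such operators.

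\begin{lemm}\label{operators}
Let $f:T_x\to U_x$ be a linear map vanishing on $C_x$. There is a linear form on
$H(F)$ which acts by $f$ on $T_x$, and by $0$ on every $T_y$ with $y\neq x$ and
$|y|\leq|x|$.
\end{lemm}

\noindent
\textbf{Proof}. Since $p_if=0$ and $fc_i=0$, these prescriptions form a natural
family on the words of length $\leq|x|$. Apply Proposition \ref{ext} and Lemma
\ref{forms}. $\square$

\bigskip

The second lemma holds in any dual pair of parameter $d$. A word is called
\textsl{alternating} if no two adjacent letters are equal.

\begin{lemm}\label{split}
Let $x=ys\bar s$, let $r\geq2$ be the length of the longest alternating suffix of
$x$, and put $h=|x|-r$. The map
$$\sigma=\sum_{j=1}^{r-1}(-1)^j\,[j]\,c_{h+j}\ :\ U_y\longrightarrow C_x$$
takes its values in $U_{ys}\otimes T_{\bar s}$, and
$p_{|x|-1}\,\sigma=(-1)^{r-1}[r]\,1_{U_y}$.
\end{lemm}

\noindent
\textbf{Proof}. The formula makes sense because $x^{h+j}=y$ for $1\leq j\leq r-1$.
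By (\ref{rel}), for $i\in I(x)$ the restriction of $p_ic_{h+j}$ to $U_y$ is $d$
if $i=h+j$, is $1$ if $i=h+j\pm1$, and is $0$ otherwise. Since $h\notin I(x)$, we
get $p_i\sigma=0$ for all $i\in I(x)$ with $i\leq h$. For $1\leq i<r-1$ we get
$$p_{h+i}\,\sigma=(-1)^i\big(d\,[i]-[i-1]-[i+1]\big)=0 .$$
For $i=r-1$ the last term is absent, which leaves $(-1)^{r-1}[r]$. $\square$

\bigskip

\noindent
\textbf{Proof of Proposition \ref{coss}}. Suppose that $[r]\neq0$ for all
$r\geq1$. If $x$ does not end with $s$, then $U_x\otimes T_{\bar s}=U_{x\bar s}$.
If $x=ys$, then by Lemma \ref{split} a multiple of $\sigma$ is a section of the
last contraction $U_x\otimes T_{\bar s}\to U_y$, so that
$$U_x\otimes T_{\bar s}=U_{x\bar s}\oplus\sigma(U_y),\qquad
U_y\cong\sigma(U_y)\subset C_{x\bar s}\ .$$
As $\sigma$ is colinear, induction on $|x|$ shows that every $T_x$ is a direct
sum of comodules isomorphic to various $U_y$. As
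$C_x\otimes T_{\bar s}\subset C_{x\bar s}$, it also shows that $T_x=U_x+C_x$.
This last argument applies equally to $T^\vee$, where by (\ref{perp}) it gives
$U_x\cap C_x=0$. Hence $T_x=U_x\oplus C_x$.

By Lemma \ref{operators}, every linear endomorphism of $U_x$ is now the action of
a form that kills all $U_y$ with $y\neq x$ and $|y|\leq|x|$. So the comodules
$U_x$, which are non-zero by Lemma \ref{key}, are simple and pairwise
non-isomorphic. The coefficients of the $T_x$ span $H(F)$, so the comodule $H(F)$
is a sum of quotients of the $T_x$, and therefore a direct sum of copies of the
$U_y$. Every comodule embeds in a direct sum of copies of $H(F)$. Thus $H(F)$ is
cosemisimple and our family is complete.

Conversely, suppose that $H(F)$ is cosemisimple. For any word $x$, write
$T_x=C_x\oplus N$ with $N$ a subcomodule. We have $N\neq0$, because
$C_x^\perp=U_x(T^\vee)\neq0$. A non-zero vector of $N$ can be sent to any vector
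of $U_x$ by a map $f$ as in Lemma \ref{operators}. Hence $U_x\subset N$, and
$U_x\cap C_x=0$ for all $x$.

Assume that $[r]=0$ with $r\geq1$ minimal, so that $r\geq2$ and $[r-1]\neq0$.
Take an alternating word $x=ys\bar s$ of length $r$, and $0\neq\xi\in U_y$. Lemma
\ref{split} gives $\sigma\xi\in U_x\cap C_x=0$. On the other hand
$\xi\notin C_y$, so there is $\nu\in C_y^\perp=U_y(T^\vee)$ with $\nu(\xi)=1$.
The last assertion of Lemma \ref{key}, applied to $T^\vee$, gives
$\lambda\in T_x^*$ with $\lambda c_j=0$ for $j<r-1$ and $\lambda c_{r-1}=\nu$.
Then $\lambda(\sigma\xi)=(-1)^{r-1}[r-1]\neq0$, a contradiction. $\square$

\bigskip

If $d=q+q^{-1}$, then $[r]=q^{r-1}+q^{r-3}+\cdots+q^{1-r}$. For $q=\pm1$ this is
$\pm r$. For $q\neq\pm1$ it vanishes exactly when $q^{2r}=1$. In characteristic
zero, therefore, some $[r]$ with $r\geq1$ vanishes if and only if $q$ is a root
of unity of order at least $3$. This proves part b) of Theorem \ref{main}.

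\section{Corepresentations of $H(F)$, $F$ generic}

Under the hypotheses of part c), $H(F)$ is cosemisimple, and its simple comodules
are the $U_x$ by Proposition \ref{coss}. By definition $U_e=k$, $U_\alpha=U$ and
$U_\beta=V$. It remains to compute tensor products and duals.

\begin{lemm}\label{exact}
For all words $x,y$ and every letter $s$, the middle contraction gives an exact
sequence of comodules
$$0\longrightarrow U_{xs\bar sy}\longrightarrow U_{xs}\otimes U_{\bar sy}
\longrightarrow U_x\otimes U_y\longrightarrow0 .$$
\end{lemm}

\noindent
\textbf{Proof}. Only surjectivity needs an argument. Let $\eta\in U_x\otimes U_y$.
Apply Lemma \ref{system} to the word $xs\bar sy$, with $\eta_{|x|+1}=\eta$ and
all other $\eta_i$ zero. Its hypothesis says that the contractions inside $x$ and
inside $y$ kill $\eta$, which is true. The solution $\xi$ lies in
$U_{xs}\otimes U_{\bar sy}$ and is mapped to $\eta$. $\square$

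\bigskip

We prove the formula for $U_x\otimes U_y$ by induction on $|x|$. If
$|x|\notin I(xy)$, then $U_x\otimes U_y=U_{xy}$, and only $g=e$ occurs in the
formula. Otherwise $x=x's$ and $y=\bar sy'$, and Lemma \ref{exact} together with
cosemisimplicity gives
$$U_x\otimes U_y\cong U_{xy}\oplus(U_{x'}\otimes U_{y'}) .$$
The first summand is the term $g=e$. The other terms are those with $g=g's$,
$x'=ag'$ and $y'=\overline{g'}\,b$, and by induction their sum is
$U_{x'}\otimes U_{y'}$.

In particular $k=U_e$ is a direct summand of $U_{\bar x}\otimes U_x$. So there is
a non-zero colinear map $U_{\bar x}\to U_x^*$, which is injective because
$U_{\bar x}$ is simple. Exchanging $x$ and $\bar x$ shows that
$\dim U_{\bar x}=\dim U_x$, whence $U_x^*\cong U_{\bar x}$. The proof of Theorem
\ref{main} is complete. $\square$

\end{document}
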